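\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fP}{\mathfrak P}

\begin{document}

\title{The free algebras of Hermitian modular forms with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all imaginary-quadratic fields $K$ and all Looijenga arrangements $H$ of Heegner divisors for which the symmetric modular forms on $\mathrm{SU}_{2,2}(\OK)$ with poles on $H$ form a polynomial algebra. Up to conjugacy there are $24$ such algebras, over $19$ fields, and $15$ of the algebras are new. For the discriminants $-115$ and $-123$ the Looijenga compactification is $\mathbb P^4$.
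\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the imaginary-quadratic field of discriminant $-d$. Dern and Krieg \cite{DK} proved that the symmetric Hermitian modular forms of degree two form a polynomial algebra when $d=3$. By the classification in \cite{W}, this is exceptional for holomorphic forms. More examples appear if one allows poles on a hyperplane arrangement $H$ in the sense of Looijenga \cite{L}. We write $\mathcal M_*^!(H)$ for the resulting ring of symmetric meromorphic forms on $\mathrm{SU}_{2,2}(\OK)$.

Wang and Williams \cite{WW1} found one arrangement with $\mathcal M_*^!(H)$ free for each $d\in\{4,7,8,11,15,19,20,24\}$. They left the classification open and expected no further examples. Their later construction \cite{WW2} concerns root lattices, which here means $d=3,4$. In this paper we give the complete classification. It contains ten more fields and fifteen more algebras.

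\begin{theorem}\label{th:main}
The ring $\mathcal M_*^!(H)$ is freely generated if and only if $(d,H)$ appears in Table~\ref{tab:main}. In particular, an arrangement with a free algebra exists if and only if
$$d\in\{3,4,7,8,11,15,19,20,24,35,40,43,51,52,67,84,91,115,123\}.$$
\end{theorem}

In the table, $n^c$ stands for $c$ distinct irreducible Heegner divisors of discriminant $n/d$. This determines $H$ up to conjugacy under the maximal discrete extension of the modular group. In every case the Looijenga compactification is the weighted projective space with the given weights, so the modular fourfold is rational. As in \cite{WW1}, the word \emph{arrangement} includes Looijenga's condition, which we recall in Section 2.2. We make no claim about unions of Heegner divisors that violate it.

\begin{table}[htbp]
\caption{All free algebras. The new ones are marked $*$.}\label{tab:main}
\renewcommand\arraystretch{1.15}
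\[
\begin{array}{lll|lll}
d&H&\text{Weights}&d&H&\text{Weights}\\ \hline
3&\emptyset&4,6,9,10,12&43^*&1,4,6,10&1,1,2,2,3\\
4&1&2,4,6,8,10&43^*&1,4,6,9&1,1,2,2,3\\
7&1&2,3,4,7,8&51^*&1^2,4^2,9&1,1,2,2,3\\
8&1&2,3,4,6,8&52^*&1^2,4,9^2,10&1,1,1,2,3\\
11&1&2,3,4,5,6&52^*&1^2,4,9^2,16&1,1,1,2,2\\
15&1^2&2,3,3,4,4&67^*&1,4,6,9,10,14&1,1,1,2,2\\
19&1,4&1,2,3,4,5&67^*&1,4,6,9,10,16&1,1,1,2,2\\
19^*&1,6&1,2,2,3,4&84^*&1^4,4^2,9^2,16,18&1,1,1,1,2\\
20&1^2,4&1,2,3,3,5&84^*&1^4,4^2,9^2,16^2&1,1,1,1,2\\
24&1^2,4&1,2,3,3,4&91^*&1^2,4^2,9^2,14,16^2&1,1,1,1,2\\
35^*&1^2,4^2&1,2,2,3,3&115^*&1^2,4^2,6^2,9^2,16^2,24^2&1,1,1,1,1\\
40^*&1^2,4,6,9&1,1,2,2,3&123^*&1^2,4^2,9,10^2,16^2,18,21&1,1,1,1,1\\ \hline
\end{array}\]
\end{table}

The hyperplanes in the examples of \cite{WW1} are pairwise disjoint. In all but two of the new examples they meet along Hilbert modular surfaces. In Section 3 we build the generators from the lifts of theta blocks studied in \cite{GPY,WW2}. The main point is that two generators cut out a single boundary surface, on which the other three are coordinates. In Section 4 we exclude all other arrangements. We examine the Jacobian at the boundary, following the approach of \cite{W,WW1}, and we use a volume estimate to reduce to a short list.

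\section{Background}

\subsection{Lattices and Heegner divisors}

Let $L=U\oplus U\oplus\OK$, where the quadratic form $Q$ is the norm on $\OK$, and put $\langle v,v\rangle=2Q(v)$. Let $\cD$ be the associated domain of type IV, let $\Gamma=\widetilde{\mathrm O}^+(L)$ be the discriminant kernel, and let $X=\Gamma\backslash\cD$. Symmetric forms for $\mathrm{SU}_{2,2}(\OK)$ are the same as forms for $\Gamma$ with trivial character \cite[\S2.2]{WW1}. A \emph{root} is a vector $r\in L$ with $Q(r)=1$, and $r^\perp$ is its \emph{mirror}. The reflections in $\Gamma$ are the reflections in roots.

The dual lattice of $\OK$ consists of the numbers
$$\ell(\alpha,b)=\frac\alpha2+\frac{ib}{2\sqrt d},\qquad \alpha,b\in\ZZ,\quad b\equiv\alpha d\pmod 2.$$
Up to sign, each class in $L'/L$ has a unique representative with $\alpha\in\{0,1\}$ and $0\le b\le d/2$, and this is a shortest vector of its class in the dual of $\OK$. For $n>0$ with $4n\equiv b^2+\alpha d\pmod{4d}$, we write $n_b$ for the union of the hyperplanes $v^\perp$ with
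$$v\in\ell(\alpha,b)+L\ \text{ primitive in }L',\qquad Q(v)=n/d.$$
The pair $(n,b)$ determines $\alpha$. By Eichler's criterion the $n_b$ are the irreducible Heegner divisors of $X$. The discriminant form is anisotropic, and $\mathrm O^+(L)$ is transitive on its classes of any given norm. Hence $X$ has one zero-dimensional cusp, and divisors with the same $n$ are \emph{conjugate} under $\mathrm O^+(L)$.

If $v,v'$ belong to $n_b,n'_{b'}$, then $r=d\langle v,v'\rangle$ satisfies the congruence below, and the two hyperplanes cross in $\cD$ if and only if $j>0$:
\begin{equation}\label{eq:j}
r\equiv\frac{bb'+\alpha\alpha'd}{2}\pmod d,\qquad j=\frac{4nn'-r^2}{d}.
\end{equation}
Every even binary form embeds primitively in $U\oplus U$. So each $r$ with $j>0$ is attained by a pair $v,v'$ spanning a primitive sublattice of $L'$, whose orthogonal complement in $L$ has determinant $j$.

The given splitting of $L$ defines the \emph{standard} one-dimensional cusp. It has coordinates $(\tau,\mathfrak z,w)$, and we define $x,u$ by
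$$\langle\ell(\alpha,b),\mathfrak z\rangle=\alpha x+bu/2,\qquad\text{so that}\qquad Q(\mathfrak z)=x^2+du^2/4.$$
The \emph{order} of a form $F$ is the index of its first nonzero Fourier--Jacobi coefficient. Its \emph{boundary value} $\overline F$ is the coefficient of index zero. We denote by $V_a$ the irreducible divisor of norm $a^2/d$ and class $\ell(0,2a)$. It contains the hyperplanes $au=e\tau+f$ with $\gcd(a,e,f)=1$. Thus $V_1=1_2$ is the orbit of the Siegel half-space, and $V_2=4_4$, $V_3=9_6$, $V_4=16_8$ when $d\ge16$. A divisor $n_b$ with $4n<b^2$ does not pass through the standard cusp.

\subsection{Arrangements and their compactifications}

An \emph{arrangement} is a finite union $H$ of divisors $n_b$ that satisfies Looijenga's condition. We use the condition in the form \cite[Condition 2.1]{WW2}: no intersection in $\cD$ of hyperplanes of $H$ is a point, a curve whose lattice is isotropic, or a surface whose lattice contains an isotropic plane. We abbreviate $R=\mathcal M_*^!(H)$. Koecher's principle holds on $\cD$ and on every intersection of hyperplanes of $H$: nonconstant forms have positive weight, and pole orders are at most the weight \cite[Lemma 2.3]{WW2}.

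Let $M=U\oplus\OK$ and write $\cD=M_\RR+i\mathcal C$ as a tube domain. We identify $\mathcal C/\RR_{>0}$ with the hyperbolic upper half-space over $\CC$. A vector $(1,*,\ell)$ of norm $n/d$ is orthogonal to the hemisphere with centre $\ell$ and radius $\sqrt{n/d}$. The vector $(0,-e,\ell)$ is orthogonal to the vertical plane $\langle\ell,z\rangle=e$. The hyperplanes of $H$ through the zero-dimensional cusp define hyperbolic planes, which we call \emph{walls}. They cut the half-space into \emph{chambers}. An \emph{edge} is a geodesic in which two walls meet. Looijenga's condition has two immediate consequences:
\begin{itemize}
\item a wall that meets an edge contains it;
\item the hyperplanes of $H$ through a one-dimensional cusp $I$ all have the same direction in $I^\perp/I$.
\end{itemize}

We need the following part of \cite[\S7]{L}. The strata are also described in \cite[\S2.1]{WW2}.

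\begin{theorem}[Looijenga]\label{th:L}
The normal ring $R$ is finitely generated, and $X\setminus H$ is open in $\operatorname{Proj}R$. Its complement is a finite union of irreducible strata of dimension at most two. The two-dimensional strata correspond to the orbits of
\begin{itemize}
\item[(i)] curves in $\cD$ that are intersections of hyperplanes of $H$,
\item[(ii)] edges,
\item[(iii)] one-dimensional cusps on $H$.
\end{itemize}
Let $F\in R$, and let $y$ be a point of $\mathcal C$ or a rational point of $\partial\mathcal C$. Then $F(Z+ity)$ converges for general $Z$ as $t\to\infty$. If $y$ represents a point of an edge or a cusp, the limit is the restriction of $F$ to the corresponding stratum.
\end{theorem}

In particular, Fourier--Jacobi expansions have no terms of negative index. Also, the exponents in the Fourier expansion of $F$ on a chamber, viewed as linear forms on $M$, are nonnegative on that chamber.

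\begin{lemma}\label{lem:pole}
Let $W$ be a hyperplane of $H$ or a surface in which two of them meet. If $F\in R_k$ has multiplicity $-k$ along $W$, then $F$ is not identically zero on the stratum of any edge or cusp lying on $W$.
\end{lemma}
\begin{proof}
Expand $F$ in the directions normal to $W$. The coefficients of the term of degree $-k$ are modular forms of weight zero on $W$, so they are constant. This term is therefore unchanged by $Z\mapsto Z+ity$, and it survives in the limit.
\end{proof}

Finally we recall the Jacobian criterion \cite[Theorem 1.1]{WW2}. Five forms in $R$ generate it freely if and only if the divisor of their Jacobian outside $H$ is the sum of the mirrors, each with multiplicity one.

\subsection{Theta blocks}

Let $\vartheta(z)=\vartheta(\tau,z)$ be the odd Jacobi theta function. Suppose that $t^2+2\sum_{i=1}^ha_i^2=d$ with integers $t\ge0$, $a_i>0$ and $7\le h\le9$. Then
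$$(t;a_1,\dots,a_h):=\eta^{18-3h}\,\vartheta(x+tu/2)\,\vartheta(x-tu/2)\prod_{i=1}^h\vartheta(a_iu)$$
is a weak Jacobi form of weight $k=10-h$ and index $\OK$. Its singular additive lift \cite[Theorem 14.3]{B} is a meromorphic form for $\Gamma$ of weight $k$ and order one. The leading coefficient of the lift is the theta block, and all its poles have order $k$.

The theta block is the pullback of $\eta^{24-3m}\prod_{i=1}^m\vartheta(z_i)$ along an embedding $\OK\to D_m$, where $m=h+2$. By \cite[Theorem 1.3 and \S4]{WW2}, the lift of the latter form to $2U\oplus D_m$ is a Borcherds product. Its poles lie on the hyperplanes of norm $m/8-1$ in the two spinor classes. Away from these it has only simple zeros, on the hyperplanes of norm $1/2$ in the class $\ZZ^m\setminus D_m$.

To pull this divisor back, put $\delta=(b^2-4n)/d$, so that $\delta\equiv0,3\pmod4$, and define
\begin{align*}
N^+(n,b)&=\#\Big\{(s,x)\in\ZZ\times\ZZ^h:\ ts+2\sum a_ix_i=b,\ \ s^2+2\sum x_i^2=\delta+2\Big\},\\
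N^-(n,b)&=\#\Big\{(s,x)\in\ZZ\times(\tfrac12+\ZZ)^h:\ ts+2\sum a_ix_i=b,\ \ s^2+2\sum(x_i^2-\tfrac14)=\delta-3\Big\}.
\end{align*}
Here $s$ is the difference of the first two coordinates in $D_m'$. The multiplicity of the lift along $n_b$ is
\begin{equation}\label{eq:mult}
\sum_{f\ge1}\big(N^+-2^{k-1}N^-\big)(f^2n,fb).
\end{equation}
(For $k=3$ the factor is $4$ because twice a spinor vector of norm $1/8$ is counted by $N^+$.)

The value $\delta=-1$ contributes the divisor $Z_t:=\big((d+t^2)/4\big)_t$, with multiplicity two if $t=0$ and one otherwise. The value $\delta=0$ contributes the $V_{a_i}$. For the other terms one has $3\le\delta<d/4$, and one looks for solutions with $b^2>d\delta$. For example, take $d=35$ and $(1;1^5,2^3)$, where exponents denote repetition. For $\delta=3,4,7,8$ the largest values of $b$ in $N^-$ are $11,12,15,16$. Only the first two satisfy $b^2>35\delta$, and they give $4_{11}$ and $1_{12}$.

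\section{Fifteen new free algebras}

\subsection{Boundary values}

Let $\zeta,\wp,g_2,g_3$ be the Weierstrass functions of $\ZZ\tau+\ZZ$. The function $\zeta_a=\zeta(au)-a\zeta(u)$ is elliptic in $u$ and has weight one. The addition theorem gives
\begin{equation}\label{eq:add}
\wp((a+1)u)=(\zeta_{a+1}-\zeta_a)^2-\wp(u)-\wp(au),
\end{equation}
as well as the identities familiar from Tate's normal form,
$$g_2=12\wp^2-4\zeta_2\wp',\qquad \wp'=\zeta_3(3\wp-\zeta_2^2),\qquad 3\wp-\zeta_2^2=(\zeta_4-\zeta_2)(2\zeta_2-\zeta_3).$$
Consequently
$$\cE_2=\CC[\zeta_2,\wp,\wp']\ \subset\ \cE_3=\CC[\zeta_2,\zeta_3,\wp]\ \subset\ \cE_4=\CC[\zeta_2,\zeta_3,\zeta_4]$$
are polynomial rings containing $g_2$ and $g_3$. Their generators have weights $(1,2,3)$, $(1,1,2)$ and $(1,1,1)$. Their common field of fractions is $\kappa=\CC(\wp,\wp',g_2)$, the field generated by the meromorphic Jacobi forms of index zero in $(\tau,u)$.

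\begin{lemma}\label{lem:boundary}
Suppose that the components of $H$ through the standard cusp are $V_1,\dots,V_p$, with $2\le p\le4$. Then $\overline F\in\cE_p$ for every $F\in R$.
\end{lemma}
\begin{proof}
The function $f=\overline F$ is elliptic and has no poles in $x$. So it depends only on $(\tau,u)$, and its poles lie at torsion points of order at most $p$.

We claim that $f$ is bounded when $\tau$ lies in the usual fundamental domain and $u$ keeps a fixed distance from these points. Only $\operatorname{Im}\tau\to\infty$ is at issue. Let $c_1<c_2$ be consecutive fractions with denominator at most $p$. By Theorem \ref{th:L}, the expansion of $f$ on the strip $c_1\operatorname{Im}\tau<\operatorname{Im}u<c_2\operatorname{Im}\tau$ contains only terms $e^{2\pi i(n\tau+ru)}$ with $n+rc_1\ge0$ and $n+rc_2\ge0$. Hence $f$ is bounded at distance at least one from the sides of the strips. Near a side, multiply $f$ by powers of the equations $1-e^{2\pi i(au-e\tau)}$ of its poles and apply the maximum principle. This proves the claim.

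A dense open subset of $\operatorname{Spec}\cE_p=\CC^3$ parametrizes lattices $\omega(\ZZ\tau+\ZZ)$ together with a point $\omega u$, and $f$ is a weighted homogeneous holomorphic function there. Consider a small neighbourhood of a point of $\CC^3$ with $(g_2,g_3)\neq(0,0)$. On it $|\omega|$ is bounded above and below. By \eqref{eq:add} the functions $\wp(au)$ with $a\le p$ are bounded too, so $u$ stays away from the poles. By the claim, $f$ is bounded and extends holomorphically.

The locus $g_2=g_3=0$ has codimension two. This is clear where $\wp'\ne0$, because $\cE_p[1/\wp']$ is a localization of $\CC[\wp,\wp',g_2]$. On each component of $\wp'=0$, the function $g_2=12\wp^2$ is not identically zero. Thus $f$ is entire and weighted homogeneous, hence a polynomial.
\end{proof}

\subsection{A criterion for freeness}

\begin{prop}\label{prop:crit}
Let $H$ be as in Lemma \ref{lem:boundary}. Suppose that the boundary values of $G_1,G_2,G_3\in R$ are the generators of $\cE_p$, and that $F_1,F_2\in R$ have the following properties.
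\begin{itemize}
\item[(i)] $F_i$ has order one, and its leading coefficient is $\vartheta(x+t_iu/2)\vartheta(x-t_iu/2)$ times a function of $(\tau,u)$, where $t_1\ne\pm t_2$.
\item[(ii)] $F_1$ and $F_2$ have no common zero outside $H$.
\item[(iii)] The stratum of the standard cusp is the only two-dimensional stratum on which both vanish identically.
\end{itemize}
Then $R$ is freely generated by $G_1,G_2,G_3,F_1,F_2$.
\end{prop}
\begin{proof}
Let $\fP$ be the kernel of $F\mapsto\overline F$, so $R/\fP=\cE_p$. Every component of $\{F_1=F_2=0\}\subset\operatorname{Proj}R$ has dimension at least two. By (ii) and (iii), the radical of $(F_1,F_2)$ is therefore $\fP$. It follows that the five forms have no common zero. So they generate a polynomial ring $S$ over which $R$ is finite, and $\fP$ is the only prime above $(F_1,F_2)S$. Both primes have residue field $\kappa$. We will show that $F_1,F_2$ generate $\fP R_\fP$. Then $R$ has rank one over the normal ring $S$ by Nakayama's lemma, and so $R=S$.

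The leading coefficient of a form of order $m$ is an entire theta function of degree $2m$ in $x$. It is even, because $x\mapsto-x$ is the reflection in the root $1\in\OK$. Such functions form a space of dimension $m+1$. By (i), the monomials of degree $m$ in the leading coefficients of $F_1,F_2$ are a basis. Restricting to $m+1$ general lines $x=(c+d/2)u$ with $c\in\ZZ$ shows that the coefficients in this basis lie in $\kappa$.

Thus the completion of $R_\fP$ for the filtration by order is $\kappa[[F_1,F_2]]$, where $\kappa$ is identified with $\CC(G_1,G_2,G_3)\subset R_\fP$. The $\fP$-adic completion of $R_\fP$ maps onto this ring. It is a two-dimensional domain, since $R$ is normal and finitely generated. The map is therefore an isomorphism, and $\fP R_\fP=(F_1,F_2)$.
\end{proof}

\subsection{Discriminants $-35$ to $-123$}

Table \ref{tab:blocks} lists the theta blocks that we use and names their lifts $A,B,C$. It gives all nonzero values of $N^\pm$ with $\delta>0$. A term $c\cdot n_b$ means that the value at $(n,b)$ is $c$. Table \ref{tab:arr} describes the arrangements $H=V_1+\dots+V_p+H'$.

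\begin{table}[htbp]
\caption{Theta blocks and the divisors of their lifts.}\label{tab:blocks}
\small\renewcommand\arraystretch{1.12}
\[
\begin{array}{rclcll}
d&&\text{Block}&k&N^+&N^-\\ \hline
35&A&(1;1^5,2^3)&2&1_{12}&1_{12}+4_{11}\\
&B&(3;1^5,2^2)&3&4_{11}&1_{12}\\
40&A&(2;1^6,2^3)&1&0&3\cdot1_{18}+6_{12}+9_{14}\\
&B&(0;1^4,2^4)&2&4\cdot1_{18}&6_{12}\\
43&A&(1;1^5,2^4)&1&0&6_{14}+10_{13}\\
&B&(3;1^5,2^3)&2&0&6_{14}\\
&C&(1;1^4,2^2,3)&3&6_{14}&0\\
51&A&(1;1^4,2^3,3)&2&1_{19}&1_{19}+4_{13}\\
&B&(3;1^4,2^2,3)&3&4\cdot1_{19}+2\cdot4_{13}&0\\
52&A&(0;1^5,2^3,3)&1&0&3\cdot1_{24}+9_{20}+10_{14}\\
&B&(4;1^5,2,3)&3&10_{14}&1_{24}\\
&C&(0;1^6,2,4)&2&0&1_{24}+9_{20}\\
67&A&(3;1^4,2^4,3)&1&0&6_{15}+10_{24}+14_{18}\\
&B&(1;1^3,2^3,3^2)&2&10_{24}&6_{15}\\
&C&(3;1^5,2^2,4)&2&2\cdot6_{15}&10_{24}\\
84&A&(2;1^2,2^5,3^2)&1&2\cdot1_{40}+4_{32}+2\cdot9_{36}&2\cdot1_{16}+2\cdot1_{26}+4_{32}+16_{20}+18_{18}\\
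&B&(4;1^4,2^3,3^2)&1&1_{16}+4_{32}&1_{16}+2\cdot1_{26}+3\cdot1_{40}+4_{32}+9_{36}+16_{20}\\
&C&(2;1^3,2^3,3,4)&2&1_{16}+1_{26}+3\cdot1_{40}+9_{36}&1_{16}+1_{26}+4_{32}\\
91&A&(3;1^4,2^3,3,4)&1&1_{37}+4_{17}&1_{37}+4_{17}+9_{20}+14_{28}+16_{34}\\
&B&(1;1^3,2^2,3^2,4)&2&1_{37}+9_{20}+14_{28}&1_{37}+4_{17}\\
115&A&(1;1^2,2^3,3^3,4)&1&2\cdot1_{48}+6_{47}+16_{38}&1_{48}+2\cdot4_{19}+6_{22}+6_{47}+9_{29}+24_{21}\\
&B&(3;1^4,2^2,3,4^2)&1&4_{19}+6_{22}+2\cdot9_{29}&2\cdot1_{48}+4_{19}+6_{22}+6_{47}+16_{38}+24_{44}\\
123&A&(1;1^3,2^2,3^2,4^2)&1&4_{37}+2\cdot10_{32}&2\cdot1_{43}+4_{37}+10_{50}+16_{49}+18_{21}\\
&B&(3;1^2,2^3,3^3,4)&1&2\cdot1_{43}+3\cdot4_{37}+16_{49}&10_{32}+10_{50}+18_{21}+21_{24}\\ \hline
\end{array}\]
\end{table}

\begin{table}[htbp]
\caption{The arrangements and the surfaces in which their hyperplanes meet. An intersection has $j=5$ unless another value is shown.}\label{tab:arr}
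\small\renewcommand\arraystretch{1.12}
\[
\begin{array}{rclll}
d&p&H'&F_1,F_2&\text{Intersections}\\ \hline
35&2&1_{12},4_{11}&A,B&\text{none}\\
40&2&1_{18},6_{12},9_{14}&A,B&\{6_{12},9_{14}\}\\
43&2&6_{14},10_{13}&A,B&\{6_{14},10_{13}\}\\
43&3&6_{14}&B,C&\{6_{14},9_6\}\\
51&3&1_{19},4_{13}&A,B&\text{none}\\
52&3&1_{24},9_{20},10_{14}&A,B&\{9_6,9_{20},10_{14}\}\\
52&4&1_{24},9_{20}&AB/C,\,C&\{9_6,9_{20}\},\ \{16_8,16_8\}_{j=12}\\
67&3&6_{15},10_{24},14_{18}&A,B&\{6_{15},14_{18}\},\ \{9_6,10_{24},14_{18}\}\\
67&4&6_{15},10_{24}&B,C&\{6_{15},16_8\},\ \{9_6,10_{24}\}\\
84&3&1_{16},1_{26},1_{40},4_{32},9_{36},16_{20},18_{18}&A,B&\{16_{20},18_{18}\}_{j=12}\\
84&4&1_{16},1_{26},1_{40},4_{32},9_{36},16_{20}&B,C&\{16_8,16_{20}\}_{j=12}\\
91&4&1_{37},4_{17},9_{20},14_{28},16_{34}&A,B&\{9_6,14_{28},16_{34}\},\ \{9_{20},14_{28},16_8\}\\
115&4&1_{48},4_{19},6_{22},6_{47},9_{29},16_{38},24_{21},24_{44}&A,B&\{9_6,16_{38},24_{44}\},\ \{9_{29},16_8,24_{21}\},\\
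&&&&\{6_{22},24_{21}\},\ \{6_{47},24_{44}\},\ \{24_{21},24_{44}\}_{j=20}\\
123&4&1_{43},4_{37},10_{32},10_{50},16_{49},18_{21},21_{24}&A,B&\{10_{32},16_8,21_{24}\},\ \{10_{50},16_{49},21_{24}\},\\
&&&&\{18_{21},21_{24}\}_{j=12}\\ \hline
\end{array}\]
\end{table}

\begin{theorem}\label{th:new}
For each row of Table \ref{tab:arr}, $H$ is an arrangement, and $\mathcal M_*^!(H)$ is freely generated by $F_1,F_2$ and three forms whose boundary values are the generators of $\cE_p$.
\end{theorem}
\begin{proof}
\emph{Looijenga's condition.} The last column of Table \ref{tab:arr} is read off from \eqref{eq:j}. For each pair of components at most one value of $r$ has $j>0$, so the Gram matrix of three pairwise crossing hyperplanes is determined. It is singular for the triples listed. The only other such triple consists of three hyperplanes of $16_8$ for $d=52$, and its Gram matrix is indefinite. Hence every proper intersection is a surface. Since $j$ is never a square, the lattice of this surface contains no isotropic plane.

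We leave the row $d=52$, $p=4$ to the end.

\emph{The forms $F_1,F_2$.} By Table \ref{tab:blocks} and \eqref{eq:mult}, the divisor of $F_i$ outside $H$ is supported on $Z_{t_i}$. So $F_i\in R$, and condition (i) of Proposition \ref{prop:crit} holds.

Suppose that hyperplanes $v_1^\perp\subset Z_{t_1}$ and $v_2^\perp\subset Z_{t_2}$ meet. Since $Q(v_i)<1/2$, we have $\langle v_1,v_2\rangle=t_1t_2/2d\pm1/2$. Then $v_1\mp v_2$ has norm $a^2/d$ and class $\pm\ell(0,2a)$, where $a=|t_1\mp t_2|/2$. In every row $1\le a\le\min(p,3)$. So the hyperplane of this vector lies in $V_a$ or, if the vector is imprimitive, in a divisor $1_b$. All of these belong to $H$. This proves (ii).

Formula \eqref{eq:mult} also shows that every component of $H'$ is a pole of $F_1$ or of $F_2$, necessarily of order equal to the weight. Every edge lies on $H'$, by Table \ref{tab:arr}. Our fields have one class per genus, so every one-dimensional cusp is conjugate to the standard one. Only elements of $\pm\Gamma$ preserve $V_1$, so every nonstandard cusp lies on some $1_b\subset H'$. Now (iii) follows from Lemma \ref{lem:pole}.

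\emph{The forms $G_i$.} We take quotients of additive lifts, as is done for the generators of abelian type in \cite{WW2}. Let $f$ be a generator of $\cE_p$. Its denominator is $\vartheta(u)\vartheta(au)$, $\vartheta(u)^2$ or $\vartheta(u)^3$ for $f=\zeta_a$, $\wp$ or $\wp'$ respectively. In every row this denominator divides the theta block $\theta$ of one of the $F_i$.

Then $f\theta$ is a weak Jacobi form. It is a linear combination of $E_2\theta$ and of products obtained from $\theta$ by differentiating some of its factors. Differentiation does not enlarge the Fourier support of a factor. Multiplication by $E_2$ creates no singular terms, because those of $\theta$ have $n/d\le3/8$. Hence singular terms of $f\theta$ occur only where $N^-\ne0$, and the additive lift of $f\theta$ has its poles in $H$. All Hecke images of $f\theta$ are divisible by $\vartheta(x+t_iu/2)\vartheta(x-t_iu/2)$, so the lift vanishes on $Z_{t_i}$ at least to the order of $F_i$. Its quotient by $F_i$ lies in $R$ and has boundary value $f$. Proposition \ref{prop:crit} applies.

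\emph{The row $d=52$, $p=4$.} In $F_1=AB/C$ the contributions of $Z_0$ and of $10_{14}$ cancel. So $F_1$ is a form of weight two and order one, whose divisor outside $H$ is $Z_4$. Conditions (i) and (ii) hold as before.

The form $C$ has poles on $1_{24}$ and $9_{20}$. This deals with the second cusp and with the edges on $\{9_6,9_{20}\}$. The form $F_1$ has a simple pole on $16_8$. The hyperplanes through a surface $\{16_8,16_8\}$ have $n$ represented by $16X^2-20XY+16Y^2$, which does not represent $1$, $4$, $9$ or $17$. So $F_1$ has multiplicity $-2$ along this surface, and Lemma \ref{lem:pole} gives (iii).

The boundary values $\zeta_2,\zeta_4$ are obtained from $C$ as above. For $\zeta_3$, take the weight one form constructed in the row $d=52$, $p=3$. Its residue on $10_{14}$ is constant, and we remove it by subtracting a multiple of $A$.
\end{proof}

\subsection{Discriminant $-19$}

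By \cite[\S4.2]{WW1}, the ring of the arrangement $1_2+4_4$ is $\CC[\phi_1,\dots,\phi_5]$, where $\phi_k$ has weight $k$. The form $\phi_1$ has a simple pole on $4_4$, and $\phi_2$ is holomorphic there. The Jacobian $J$ has a simple zero on $4_4$. Outside $1_2$ one has
$$\operatorname{div}\phi_3=6_9+4_4,\qquad\operatorname{div}\phi_4=5_1+4_4,\qquad\operatorname{div}\phi_5=7_3.$$

\begin{theorem}\label{th:19}
The divisor $H=1_2+6_9$ is an arrangement, and there is a constant $c$ such that
$$\mathcal M_*^!(H)=\CC\Big[\frac{\phi_4}{\phi_3},\ \phi_2,\ \frac{\phi_5-c\phi_1\phi_4}{\phi_3},\ \phi_3,\ \phi_1\phi_3\Big].$$
\end{theorem}
\begin{proof}
The only crossings are between two hyperplanes of $6_9$, with $r=-7$ and $j=5$. Three such hyperplanes have an indefinite Gram matrix. So $H$ is an arrangement.

Let $v^\perp\subset4_4$. The hyperplanes $v'^\perp$ of $5_1$ and of $7_3$ that cross it have $r=2$ and $r=6$ respectively. The map $v'\mapsto v-v'$ exchanges these two families. Hence $\phi_1\phi_4$ and $\phi_5$ have the same divisor on $v^\perp$, and some $\phi_5-c\phi_1\phi_4$ vanishes there. The five forms therefore lie in $\mathcal M_*^!(H)$. Their Jacobian is $\pm J/\phi_3$, and the Jacobian criterion applies.
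\end{proof}

\section{A nonexistence theorem}

From now on $H$ is any arrangement for which $R$ is free. The conjugates of $H$ have the same property, so everything below applies to them as well. The Jacobian $J$ of the generators is a Borcherds product by Bruinier's converse theorem \cite[Theorem 5.12]{Br}.

\subsection{Components, cusps and edges}

Let $\lambda$ be the class of the modular forms of weight one. By \cite{Br,Br2}, the Heegner divisors span a subspace of $\operatorname{Pic}(X)_\QQ/\QQ\lambda$ whose dimension $s$ is that of the space of cusp forms of weight three for the dual Weil representation. In the dimension formula of \cite{Br2} the elliptic terms are smaller than $1/2$ here. So $s$ is the integer nearest to
\begin{equation}\label{eq:s}
-1+\sum_{\gamma\in(L'/L)/\pm1}\Big(\frac23-\{Q(\gamma)\}\Big),
\end{equation}
where braces denote the fractional part.

\begin{lemma}\label{lem:count}
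$H$ has exactly $s$ components.
\end{lemma}
\begin{proof}
Since $R$ is factorial, every irreducible divisor of $X\setminus H$ is the zero set of a form in $R$. So the components of $H$ span the space above. They are independent because $R$ has no nonconstant units.
\end{proof}

For $d=3$ we have $s=0$. For $d=4$ we have $s=1$. If the component had $n\ge2$, then the four walls centred at the corners of a unit square would meet in a point or a cusp, against Looijenga's condition. So $n=1$. We assume $d>4$ in what follows.

\begin{lemma}\label{lem:cusp}
The field $K$ has one class per genus. At least one component of $H$ passes through the standard cusp, and every hyperplane of $H$ through this cusp has direction $\ell(0,2)$.
\end{lemma}
\begin{proof}
Each lattice $\Lambda$ in the genus of $\OK$ gives a splitting $L=2U\oplus\Lambda$ and hence a cusp. The $w$-derivatives of the generators vanish there, so $J$ has order $c>0$. The leading coefficient of a Borcherds product is a product of powers of $\eta$ and of functions $\vartheta(\langle\ell,\mathfrak z\rangle)$. Comparing indices gives
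$$2cQ(\mathfrak z)=\sum c_\ell\langle\ell,\mathfrak z\rangle^2,$$
where each $\ell$ is proportional to a root of $\Lambda$ or has the direction of $H$. At least two directions must occur, so $\Lambda$ contains a root and $\Lambda\cong\OK$. The only roots of $\OK$ are $\pm1$. Thus $H$ supplies the second direction, and the identity forces it to be orthogonal to $1$.
\end{proof}

The next lemma is the analogue for edges. Lattices spanned by simple roots are the setting of Looijenga's invariant theory \cite{L1}, and we show that freeness forces this situation.

\begin{lemma}\label{lem:edge}
Let $N\subset M$ be the primitive rank two lattice spanned by an edge. Then $N$ has a basis of two roots. In particular $|\det N|=m^2-4$ for some integer $m\ge3$.
\end{lemma}
\begin{proof}
The lattice $N$ is anisotropic by Looijenga's condition. No wall crosses the edge, so the edge lies in the closure of a chamber. Expand the generators on that chamber. The Jacobian of five exponentials vanishes unless their exponents span the dual of $M_\QQ$. By Theorem \ref{th:L}, the restriction to $N$ of any exponent of $J$ therefore has the following property:
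\begin{itemize}
\item[$(*)$] it is a sum of integral linear forms on $N$ that are nonnegative on $\mathcal C\cap N_\RR$, and two of these forms are linearly independent.
\end{itemize}

If a mirror crosses the edge, its reflection maps the edge to an edge through the same point, hence to itself. So its root lies in $N$. These mirrors cut the edge into segments. For a segment, let $\rho$ be the restriction to $N$ of the Weyl vector of $J$ on an adjacent Weyl chamber. This does not depend on the choice, because Weyl vectors on the two sides of a plane differ by a normal vector. Weyl vectors are exponents of $J$, so $\rho$ satisfies $(*)$.

If $N$ had no roots, then $\rho$ would be invariant under the infinite group $\widetilde{\mathrm O}^+(N)\subset\Gamma$. It would be zero, contradicting $(*)$. So there is a segment bounded by the mirrors of two roots $r_1,r_2\in N$. Choose their signs so that $\langle r_1,r_2\rangle=-m\le-3$ and $r_1+r_2\in\mathcal C$. Crossing $r_i^\perp$ reflects $\rho$. It also changes $\rho$ by $\pm r_i$, since $J$ has simple zeros on the mirrors. Hence $\rho(r_i)=\pm1$.

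A nonzero form $\mu$ as in $(*)$ has positive integral height $\mu(r_1+r_2)$. If $\mu(r_i)<0$, then reflection in $r_i$ lowers the height. So a form of height one must belong to the basis $\omega_1,\omega_2$ dual to $r_1,r_2$. Since $\rho$ has height at most two, the decomposition $(*)$ is $\rho=\omega_1+\omega_2$. Thus $\omega_1,\omega_2$ are integral on $N$, and $N=\ZZ r_1+\ZZ r_2$.
\end{proof}

\begin{prop}\label{prop:rules}
Let $n_b$ be a component of $H$.
\begin{itemize}
\item[(a)] Suppose $4n>d$. If $d$ is even and $\alpha=1$, then $n-d/4$ has the form $m^2-4$. Otherwise $4n-d$ has this form.
\item[(b)] If $V_a\subset H$, then $(b-de/a)^2\ge4n-d$ for every $e\in\ZZ$.
\item[(c)] We have $4n\le b^2$. If $n$ is a square, then $3n\le d$.
\item[(d)] If $n'_{b'}\subset H$ and a value $j>1$ in \eqref{eq:j} is a fundamental discriminant, then $j+4$ is a square.
\item[(e)] Take three components of $H$, not necessarily distinct. Let $T$ be a symmetric matrix with diagonal entries $2n_i$ and other entries $r_{ij}$ as in \eqref{eq:j}. If $T$ is positive definite, then $\det T/d^2\notin\{2,4,6\}$.
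\end{itemize}
\end{prop}
\begin{proof}
(a) The walls centred at $\ell=\ell(\alpha,b)$ and $\ell+1$ meet in an edge. Their normal vectors differ by the root $(0,-\alpha-1,1)$ and span a lattice of determinant $(4n-d)/d$. This lattice is primitive in $M'$, unless $d$ is even and $\alpha=1$, when it has index two in its saturation. So $|\det N|$ is $4n-d$ or $n-d/4$ respectively, and Lemma \ref{lem:edge} applies.

(b) In the coordinate $\xi=2\sqrt d\operatorname{Im}z$, this edge lies over the interval $|\xi-b|<\sqrt{4n-d}$. The planes $\xi=de/a$ are walls of $V_a$, and they cannot cross it.

(c) By Lemma \ref{lem:cusp}, part (b) applies with $e=0$, so $\delta=(b^2-4n)/d\ge-1$. If $\delta=-1$, then $n_b$ passes through the standard cusp in the direction $\ell(1,b)$, which the same lemma forbids. If $n=a^2$, then $n_b$ is conjugate to $V_a$. The argument for (b), with $b=2a$ and $e=1$, gives $3a^2\le d$.

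(d) The complement of a primitive pair as in Section 2.1 has signature $(2,2)$ and determinant $j$. It is isotropic at primes not dividing $j$, where it is unimodular. It is isotropic at the other primes because $j$ is not a local square there. Being isotropic and maximal, it has the form $U\oplus N$. Then $N$ is the lattice of an edge and $|\det N|=j$.

(e) Every even ternary form embeds primitively in $3U$. So there are vectors $v_i$ in the prescribed classes, with Gram matrix $T/d$, that span a primitive sublattice of $(3U\oplus\OK)'$. Their complement has signature $(2,3)$ and determinant $\pm\det T/d^2$. Suppose this is $\pm2$, $\pm4$ or $\pm6$. The rank is odd, so the discriminant group is cyclic, and the complement splits as $U\oplus N_3$ \cite[Corollary 1.13.5]{N}. The complement of this $U$ is isometric to $L$, compatibly with the discriminant groups \cite[Theorem 1.14.2]{N}. So the $v_i$ define hyperplanes of $H$ that meet in a curve with lattice $N_3$. This lattice is isotropic over $\RR$ and at every prime not dividing $\frac12\det N_3$. At most one prime remains, so $N_3$ is isotropic by the product formula. This contradicts Looijenga's condition.
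\end{proof}

\subsection{A volume estimate}

Volumes were used by Stuken \cite{St} to bound free algebras of Hilbert modular forms. Here they bound the arrangement as well as the field. Let $\chi$ be the character of $K$, and put
$$\beta(d)=\frac{d^{5/2}L(3,\chi)}{4\pi^3},\qquad \psi(n)=n^2\prod_{p\mid n}(1-p^{-2}).$$

\begin{prop}\label{prop:vol}
Let $\varepsilon_b=1/2$ if $b=d/2$, and $\varepsilon_b=1$ otherwise. Then
$$\beta(d)+\sum_{n_b\subset H}\varepsilon_b\,\psi(n)\le2880.$$
\end{prop}
\begin{proof}
We view $n_b$ as the $\QQ$-divisor on $X$ whose pullback to $\cD$ is reduced. Let $\nu$ be the class of $\mathcal O(1)$ on the weighted projective space $\operatorname{Proj}R$, so that $\nu^4\le1$. On a common resolution of this space and the Baily--Borel compactification, both $\nu$ and $\lambda$ are nef. For large even $k$, the space $R_k$ contains the holomorphic forms. It also contains the Poincar\'e series $\sum_v\langle v,\cdot\rangle^{-k}$ of each component, which has a pole of order $k$ there. Hence $\nu-\lambda-H$ is effective, and
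$$1\ge\nu^4\ge\nu\cdot\lambda^3\ge\lambda^4+\sum_{n_b\subset H}\lambda^3\cdot n_b.$$

The degrees of Heegner divisors are the coefficients of the Eisenstein series of weight three \cite{BK,Ku}. Since $b\ne0$ by Proposition \ref{prop:rules}(c), this reads
$$\lambda^3\cdot n_b=\varepsilon_b\,\lambda^4\cdot4\pi^3n^2d^{-5/2}\prod_p\sigma_p,$$
where $\sigma_p$ is the $p$-adic density of primitive solutions of $Q(v)=n/d$ in the given class. Counting modulo $p$ gives $\sigma_p=1-\chi(p)p^{-3}$ for $p\nmid n$. If $p\mid n$ and $p\nmid d$, there is an extra factor $1+\chi(p)p^{-2}$. If $p$ divides both $n$ and $d$, the vectors with primitive component in $2U$ already give $\sigma_p\ge1-p^{-2}$. Therefore
$$\lambda^4=\beta(d)\,\lambda^3\cdot V_1,\qquad\lambda^3\cdot n_b\ge\varepsilon_b\,\psi(n)\,\lambda^3\cdot V_1.$$
Igusa's generators of weights $4,6,10,12$ show that $\lambda^3=1/1440$ on the Siegel threefold. The map $\cD\to X$ is ramified of order two along $V_1$. So $\lambda^3\cdot V_1=1/2880$, and the estimate follows.
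\end{proof}

Since $\psi(n)>n^2/\zeta(2)$, every component satisfies
\begin{equation}\label{eq:n}
n\le68,\qquad\text{or}\qquad b=d/2\ \text{ and }\ n\le97.
\end{equation}
We also have $L(3,\chi)\ge\prod_{p\nmid d}(1+p^{-3})^{-1}\ge\zeta(6)/\zeta(3)$, so $d\le177$. The fields with one class per genus in this range are those of Theorem \ref{th:main} and those with
$$d=88,\ 120,\ 132,\ 148,\ 163,\ 168.$$

The last four are excluded at once. We have $\beta(168)>2900$. For $d=132,148,163$, formula \eqref{eq:s} gives $s=14$, and a component with $n>20$ contributes at least $360$. For $d=148$ and $163$ there are only eight divisors with $n\le20$, and $\beta(d)>1800$. For $d=132$ there are eleven, of type $1^4,4^2,9^2,12,16^2$, with total contribution $652$. Here $\beta(d)>1360$, and $1360+652+3\cdot360>2880$.

\subsection{The remaining discriminants}

Call $n_b$ a \emph{candidate} if it and all its conjugates satisfy \eqref{eq:n} and parts (a) and (c) of Proposition \ref{prop:rules}. Every $n_b$ with $4n<d$ is a candidate. For $4n>d$ one only has to try $m\le19$ in (a). The candidates turn out to be the components of the arrangements in \cite{WW1} and Section 3, together with those in Table \ref{tab:cand}.

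\begin{table}[htbp]
\caption{The number of components and the further candidates.}\label{tab:cand}
\small\renewcommand\arraystretch{1.12}
\[
\begin{array}{rrl|rrl}
d&s&&d&s&\\ \hline
7,8,11&1&\text{none}&67&6&15_{23},22_{17}\\
15,19&2&\text{none}&84&10&42_{42}\\
20&3&10_{10}&88&9&1_2,1_{42},4_4,9_6,9_{38},12_{20},14_{32},15_{18},15_{26},\\
24&3&18_{12}&&&16_8,20_{28},25_{10},25_{34},34_{20}\\
35&4&14_{14}&91&9&22_{19},22_{33},42_{21}\\
40&5&9_6,70_{20}&115&12&25_{10},26_{32},26_{37}\\
43&4&40_{17}&120&14&1_2,1_{22},1_{38},1_{58},4_4,4_{44},6_{48},9_6,9_{54},10_{20},\\
51&5&18_{15},42_{24}&&&15_{30},16_8,16_{32},24_{24},25_{10},25_{50},90_{60}\\
52&6&12_{16},48_{20}&123&11&25_{10},25_{31},36_{12},42_{39}\\ \hline
\end{array}\]
\end{table}

\begin{proof}[Proof of Theorem \ref{th:main}]
The rings in Table \ref{tab:main} are free by \cite{DK}, \cite{WW1} and Theorems \ref{th:new} and \ref{th:19}. Conversely, $H$ consists of exactly $s$ candidates. Proposition \ref{prop:rules}(e) forbids the following triples and their conjugates:
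\[
\begin{array}{rllc}
d&\text{Components}&(r_{12},r_{13},r_{23})&\det T/d^2\\ \hline
51&18_{15},18_{15},18_{15}&(-15,-15,-15)&6\\
52&10_{14},16_8,16_8&(4,4,-20)&4\\
84&16_8,16_{20},18_{18}&(-4,-12,12)&4\\
115&6_{22},24_{21},25_{10}&(1,-5,-10)&2
\end{array}\]
We say that one candidate \emph{excludes} another if they cannot both lie in $H$. A number in parentheses is a value of $j$ that violates (d). If no number is given, the reason is (b), applied to $H$ or to a conjugate. We discard a candidate when it leaves room for fewer than $s$ components.

\smallskip\noindent
$d=7,8,11,15$. There are exactly $s$ candidates.

\smallskip\noindent
$d=19$. The divisor $6_9$ excludes $4_4$, which leaves two arrangements.

\smallskip\noindent
$d=20,24$. The further candidate excludes $4_4$. If it lies in $H$, then $V_1$ is the only component through the standard cusp, and no other component meets $V_1$. Since $R$ is factorial, some $F\in R_k$ has divisor $\mu Z_0$ outside $H$, with $\mu>0$. It is a Borcherds product. Up to a power of $\eta$, its leading coefficient is $\vartheta(x)^\mu\vartheta(u)^c$, where $c$ is its multiplicity on $V_1$. The index is proportional to $Q$, so $c=\mu d/4$. The quasi-pullback of $F$ to the Siegel half-space has weight $k+c$ and the divisor of $\chi_5^\mu$, where $\chi_5$ is Igusa's form of weight five. Thus $k=\mu(5-d/4)\le0$, a contradiction.

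\smallskip\noindent
$d=35$. We discard $14_{14}$, which excludes $4_4$ and $4_{11}$.

\smallskip\noindent
$d=40$. We discard $70_{20}$, which excludes $4_4,9_6,9_{14}$. Then $9_6$ excludes $9_{14}$ (8), leaving two conjugate arrangements.

\smallskip\noindent
$d=43$. We discard $40_{17}$, which excludes $4_4$, $9_6$ and $10_{13}$ (37). Then $9_6$ excludes $10_{13}$ (8), leaving two arrangements.

\smallskip\noindent
$d=51$. The forbidden triple rules out $18_{15}$. We then discard $42_{24}$, which excludes $4_4$ and $4_{13}$.

\smallskip\noindent
$d=52$. We discard $48_{20}$, which excludes $4_4,9_6,9_{20},16_8$. Next we discard $12_{16}$, which excludes $9_6$ (8), $9_{20}$ (8) and $10_{14}$ (8). The forbidden triple leaves two arrangements.

\smallskip\noindent
$d=67$. The divisor $14_{18}$ excludes $16_8$ (13). We discard $22_{17}$, which excludes $9_6$ (8), $10_{24}$ (13), $14_{18}$ (13) and $16_8$. Next we discard $15_{23}$, which excludes $9_6$ (8) and $10_{24}$ (8). Two arrangements remain.

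\smallskip\noindent
$d=84$. One member of the forbidden triple is missing from $H$. So we discard $42_{42}$, which excludes $4_4$ and $4_{32}$. Three arrangements remain, and two of them are conjugate.

\smallskip\noindent
$d=88$. Within each of the sets $\{12_{20},15_{18},15_{26},16_8\}$ (8), $\{14_{32},25_{10},25_{34}\}$ (13 or 28) and $\{9_6,20_{28}\}$ (8), any two members exclude each other. So $H$ has at most $8<s$ components.

\smallskip\noindent
$d=91$. One member of each pair $\{22_{19},9_{20}\}$ (8), $\{22_{33},9_6\}$ (8) and $\{42_{21},16_8\}$ is missing. So $H$ contains the other six candidates. Among them, $14_{28}$ excludes $22_{19}$ (13) and $22_{33}$ (13), and $16_{34}$ excludes $42_{21}$.

\smallskip\noindent
$d=115$. The divisor $26_{32}$ excludes $9_{29}$ (8) and $16_8$ (13). Likewise $26_{37}$ excludes $9_6$ (8) and $16_{38}$ (13). If $25_{10}\subset H$, then the forbidden triple and its conjugate remove two more candidates, and at most $11$ remain. So $25_{10}$ is missing, and the other two missing candidates must be $26_{32}$ and $26_{37}$.

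\smallskip\noindent
$d=120$. Within each of the sets $\{15_{30},16_8,16_{32}\}$ (8), $\{10_{20},24_{24}\}$ (8) and $\{90_{60},4_4\}$, any two members exclude each other. So $H$ has at most $13<s$ components.

\smallskip\noindent
$d=123$. We have $\beta(d)>1187$, and the ten smallest values of $\psi$ on the candidates add up to $842$. Since $\psi(36)=864$ and $\psi(42)=1152$, Proposition \ref{prop:vol} rules out $36_{12}$ and $42_{39}$. We discard $25_{10}$, which excludes $10_{50}$ (8), $16_{49}$ (13) and $21_{24}$ (17). Its conjugate $25_{31}$ is discarded in the same way.

\smallskip
In every case only the arrangements of Table \ref{tab:main} remain.
\end{proof}

\end{document}
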